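\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{K3 surfaces with maximal conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest conductor exponent of a K3 surface over any
$p$-adic field. Over $\bbQ_p$ it equals $135$, $87$, $66$, $42$, $43$,
$34$, $38$, $40$ for $p=2,3,5,7,11,13,17,19$, and $21$ for $p\ge 23$.
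The maximum is always attained by a double plane. Over a number field
it can be attained at any finite set of primes simultaneously.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\bbQ_p$ with ramification index $e$.
Let $G$ be its absolute Galois group, $I$ the inertia group, and $G^u$
the ramification groups in the upper numbering. Fix a prime $l\ne p$.
The \emph{Swan conductor} and the \emph{conductor exponent} of an
$l$-adic representation $V$ of $G$ are
$$\Sw(V)=\int_0^\infty \dim (V/V^{G^u})\,du,\qquad
f(V)=\dim (V/V^I)+\Sw(V).$$
For a K3 surface $X$ over $K$ we put
$$V(X)=H^2_{\rm et}(X_{\bar K},\bbQ_l(1)),\qquad f(X)=f(V(X)).$$
For a surface over a number field, these exponents make up the
conductor in the expected functional equation of its $L$-function.

If $d=\sum a_ip^i$ is the expansion of an integer $d\ge 0$ in base $p$, set
\begin{equation}\label{bp}
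b_p(d)=pd+(p-1)\sum i\,a_ip^i.
\end{equation}
After work of J.-P. Serre \cite{Se} and of P. Lockhart, M. Rosen and
J. Silverman \cite{LRS}, the largest conductor exponent of an abelian
variety of dimension $g$ was found by A. Brumer and K. Kramer \cite{BK}.
It is $2g+e\,b_p(\lfloor 2g/(p-1)\rfloor)$. For elliptic curves over
$\bbQ_p$ this gives the familiar values $8$, $5$ and $2$.

The upper bound is a statement about representations, and it has an
evident counterpart for K3 surfaces. The difficulty lies in deciding
whether it is reached. Extremal abelian varieties can be assembled
from smaller ones by products and Weil restrictions, and K3 surfaces
admit no such operations. As far as we know, the largest conductor
exponent of a K3 surface has not been determined before. We prove the
following.

\begin{theorem}\label{main}
Let $K$ be a finite extension of $\bbQ_p$ with ramification index $e$,
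and let $d=\lfloor 21/(p-1)\rfloor$.
\begin{itemize}
\item[(i)] Every K3 surface $X$ over $K$ satisfies
$f(X)\le 21+e\,b_p(d)$.
\item[(ii)] Equality holds for some double cover of $\bbP^2_K$ branched
along a smooth sextic.
\end{itemize}
\end{theorem}

The values of $b_p(d)$ are
\begin{equation}\label{values}
\begin{array}{c|ccccccccc}
p&2&3&5&7&11&13&17&19&\ge 23\\ \hline
b_p(d)&114&66&45&21&22&13&17&19&0
\end{array}
\end{equation}

\begin{corollary}\label{global}
The conductor of a K3 surface over $\bbQ$ divides
$$2^{135}\,3^{87}\,5^{66}\,7^{42}\,11^{43}\,13^{34}\,17^{38}\,19^{40}
\prod p^{21},$$
where $p$ runs over the primes $\ge 23$ of bad reduction. For any
number field and any finite set of its primes, there is a K3 surface
over that field which attains the bound of Theorem \ref{main} at each
prime of the set.
\end{corollary}

Part (i) is the estimate of Brumer and Kramer applied to a
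representation of dimension $21$. We include a proof, since we need
the estimate for the individual slopes. The new assertion is (ii). We
start from surfaces with a non-symplectic automorphism of order a power
of $p$, most of them from S. Kond\=o's list \cite{Ko}, and twist them
by a root of a uniformizer. This produces ramification on the part of
the cohomology moved by the automorphism. To ramify the rest, we
contract a configuration of $(-2)$-curves and smooth the resulting
surface so that the Galois action changes by a prescribed cocycle in
the Weyl group. Cocycles of this kind occur in the work of
C. Liedtke and Y. Matsumoto \cite{LM} and of B. Chiarellotto, C. Lazda
and C. Liedtke \cite{CLL} as obstructions to good reduction. There
the curves lie on the special fibre and the cocycles are unramified.
Here the curves lie on a surface in characteristic $0$, and any cocycle
is allowed.

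\bigskip
{\it Notation}

\medskip
$\pi$ a uniformizer of $K$, and $P\subset I$ the wild inertia group,

$\epsilon$ the quadratic character of $K(\sqrt{\pi})/K$,

$q=p^h$ a power of $p$ with $h\ge 1$, and $\varphi(q)=(p-1)p^{h-1}$,

$u_q=e\bigl(h+\frac{1}{p-1}\bigr)$,

$v_F$ the normalized valuation of a $p$-adic field $F$,

$W(R)$ and $O(R)$ the Weyl group and the isometry group of a root
lattice $R$.

\medskip\noindent
A lattice of divisor classes and its span in $V(X)$ are denoted by the
same letter.

\section{The surfaces $X_q$}

The table below defines seven elliptic K3 surfaces $X_q$ over $\bbQ$.
The group scheme $\mu_q$ acts on $X_q$ by scaling $(x,y,t)$ with the
given weights. The reducible fibres lie over $t=0$ or $t=\infty$, and
their types follow from Tate's algorithm.
$$
\begin{array}{c|l|c|c|c|c}
q&\text{equation}&\text{weights}&\text{reducible fibres}&R&r\\ \hline
8&y^2=x^3+tx^2+t^7&(2,3,2)&I_4^*,\ II^*&D_8\oplus E_8&1\\
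27&y^2=x^3+t^{10}+t&(2,3,6)&IV&A_2&1\\
7&y^2=x^3+t^7x+1&(0,0,1)&III&A_1&3\\
11&y^2=x^3+t^{11}+1&(0,0,1)&\text{none}&0&2\\
13&y^2=x^3+t^5x+t&(2,3,6)&III^*&E_7&1\\
17&y^2=x^3+t^7x+t^2&(2,3,3)&IV,\ III&A_2\oplus A_1&1\\
19&y^2=x^3+t^7x+t&(2,3,6)&III&A_1&1
\end{array}
$$
Here $R$ is the lattice spanned by the fibre components disjoint from
the zero section. For $q=25$ we put $r=1$ and take the double plane
$$X_{25}:\quad z^2=x_0^6+x_0x_1^5+x_1x_2^5,$$
with $\mu_{25}$ acting on $(x_0,x_1,x_2,z)$ with weights $(0,-5,1,0)$.

For $c\in K^*$, let $X_q^{(c)}$ be the twist of $X_q$ over $K$ by the
class of $c$ in $H^1(K,\mu_q)$. It is again an elliptic surface with a
section and with the same geometric fibres, or a double plane if $q=25$.
Let $T_q\subset V(X_q)$ be the orthogonal complement of the invariants
of the subgroup $\mu_p\subset\mu_q$. Over $\bar\bbQ_l$, it is the sum
of the eigenspaces of the faithful characters of $\mu_q(\bar K)$.

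\begin{lemma}\label{dim}
We have $\dim T_q=r\varphi(q)$. The space $T_8$ is the transcendental
part of $V(X_8)$.
\end{lemma}

\begin{proof}
We may compute with singular cohomology. Then $\mu_q$ acts on a
$\bbQ$-vector space, so $\varphi(q)$ divides $\dim T_q$. The regular
$2$-form $dx\wedge dt/y$ has weight $1,5,1,1,5,2,5$ in the successive
rows, and the $2$-form on $X_{25}$ has weight $-4$. In each case the
weight is prime to $p$. Hence $T_q$ meets the transcendental part in a
subspace of dimension at least $\varphi(q)$. This settles the cases
$q\ge 13$, where $2\varphi(q)>22$.

If $q=8$, the zero section and the fibre components span a lattice of
rank $18$, on which $\mu_8$ acts through a group of order at most $2$.
So $T_8$ is its orthogonal complement, and it is the transcendental part.

If $q=7$ or $11$, write $\dim T_q=r'(p-1)$. A generator of $\mu_p$ has
Lefschetz number $24-pr'$. It has no fixed points outside the fibres
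over $0$ and $\infty$, and it acts trivially on their cohomology. The
first fibre is smooth and the second has type $III$ or $II$,
respectively. Thus $24-7r'=3$ in the first case and $24-11r'=2$ in the
second.
\end{proof}

The surface with $q=8$ needs a closer look. Its twists are
$$X_8^{(c)}:\quad y^2=x^3+tx^2+ct^7.$$

\begin{lemma}\label{config}
The surface $X_8^{(c)}$ has a nef divisor $H$ over $K$ with $H^2=2$
which is orthogonal to a $G$-stable configuration of $(-2)$-curves of
type $D_{16}+A_1$. The group $G$ acts on the diagram $D_{16}$ through
the quadratic character of $K(\sqrt{-c})/K$.
\end{lemma}

\begin{proof}
The fibre of type $I_4^*$ consists of a chain $B_1,\dots,B_5$ of double
components, two simple components $\Theta_0,\Theta_1$ meeting $B_1$, and
two simple components $\Theta_2,\Theta_3$ meeting $B_5$. The fibre of
type $II^*$ consists of a chain $C_1,\dots,C_8$ and a curve $C_9$
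meeting $C_6$. The zero section $S$ meets $\Theta_0$ and $C_1$.

All these curves except $\Theta_2,\Theta_3$ are singled out by their
position, hence are defined over $K$. The substitution $x=t^3\xi$,
$y=t^4\eta$ gives $t\eta^2=t^2\xi^3+\xi^2+c$. In this chart $\Theta_2$
and $\Theta_3$ are the two components of $t=\xi^2+c=0$.

The sixteen curves
$$\Theta_2,\ \Theta_3,\ B_5,\dots,B_1,\ \Theta_0,\ S,\ C_1,\dots,C_6,\ C_9$$
form a diagram $D_{16}$, and $C_8$ is disjoint from them. Adding $C_7$
gives a diagram $\tilde D_{16}$, which supports a nef divisor $E$ with
$E^2=0$ and $E\cdot C_8=1$. Take $H=2E+C_8$.
\end{proof}

\begin{lemma}\label{product}
There are curves $Z_1,Z_2$ over $\bbQ$ such that
\begin{itemize}
\item[(i)] the $G$-module $T_8\subset V(X_8)$ embeds in
$H^1(Z_{1,\bar K},\bbQ_l)\otimes H^1(Z_{2,\bar K},\bbQ_l)(1)$;
\item[(ii)] over $\bbQ(\sqrt{-1})$, the first cohomology of each $Z_j$ is
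spanned by the pull-backs from its quotients of genus $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_1$ be the curve $\eta^2=\tau^5+\tau$ of genus $2$, and $Z_2$ the
smooth plane quartic $w^4=s^3z-sz^3$. In the chart $z=1$ put
$$t=w^2\tau,\qquad x=(s^2-1)t,\qquad y=w^7\tau\eta.$$
Then
$$x^3+tx^2+t^7=t^3\bigl(s^2(s^2-1)^2+t^4\bigr)
=w^{14}\tau^3(1+\tau^4)=y^2.$$
This defines a dominant rational map from $Z_1\times Z_2$ to $X_8$. Such
a map induces an injection on transcendental parts, so (i) follows from
Lemma \ref{dim}.

Over $\bbQ(\sqrt{-1})$ each curve has two distinct commuting involutions.
They send $(\tau,\eta)$ to $(\tau,-\eta)$ and $(1/\tau,\eta/\tau^3)$, and
they send $(s:z:w)$ to $(s:z:-w)$ and $(-z:s:\sqrt{-1}\,w)$. A
representation of $(\bbZ/2)^2$ is spanned by the invariants of the three
involutions. All the quotients have genus at most $1$ by Hurwitz's
formula. For $Z_2$ we use here that an involution of $\bbP^2$ fixes a
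line pointwise, and so has a fixed point on the curve.
\end{proof}

\section{A bound for the slopes}

The group $P$ acts on an $l$-adic representation $V$ through a finite
quotient. The \emph{slope} of a non-trivial irreducible character $\chi$
of $P$ is the largest $u$ for which $G^u\not\subset\ker\chi$. The
trivial character has slope $0$. For $u>0$, the space $V^{G^u}$ is the
sum of the constituents of slope $<u$. The number $\Sw(V)$ is the sum of
the slopes, weighted by the dimensions.

Call $V$ \emph{rational} if its character takes rational values on $P$.
By a theorem of T. Ochiai \cite{Oc}, the alternating sum of the traces
of an element of $I$ on the $l$-adic cohomology of a smooth proper
$K$-variety is an integer. Hence $V(X)$ is rational for a K3 surface
$X$, and so is the first cohomology of a curve.

\begin{proposition}[cf.\ \cite{BK}]\label{slope}
Let $\chi$ be a non-trivial irreducible character of a finite quotient
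of $P$. Then $\chi(1)[\bbQ(\chi):\bbQ]=(p-1)p^m$ for some $m\ge 0$, and
the slope of $\chi$ is at most $e\bigl(m+\frac{p}{p-1}\bigr)$.
\end{proposition}

\begin{proof}
A tame extension of $K$ multiplies $e$ and all slopes by its
ramification index. So we may assume that $\chi$ is a character of the
Galois group of a totally ramified $p$-extension of $K$. Its slope is
then $\Sw(\chi)/\chi(1)$.

By a theorem of P. Roquette \cite{Ro}, an irreducible character $\chi$ of
a $p$-group is induced from an irreducible character $\psi$ of a
subgroup, with $\bbQ(\psi)=\bbQ(\chi)$, such that the image of $\psi$ is
cyclic or, for $p=2$, dihedral, semidihedral or generalized quaternion.
Let $F$ be the fixed field of the subgroup and $[F:K]=p^s$. The exponent
$\delta$ of the different of $F/K$ is at most $p^s-1+sp^se$
(\cite{LF}, III, \S 6), and
\begin{equation}\label{ind}
\Sw(\chi)=\Sw(\psi)+\psi(1)(\delta-p^s+1).
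\end{equation}
Therefore
$$\frac{\Sw(\chi)}{e\,\chi(1)}\le\frac{\Sw(\psi)}{v_F(p)\,\psi(1)}+s,$$
and it suffices to treat the case $\chi=\psi$.

\medskip\noindent
Case 1. The image is cyclic of order $p^h$.

\medskip
Here $m=h-1$. By the exponential map, a unit $1+x$ with
$v_K(x)>e(h+\frac1{p-1})$ is a $p^h$-th power. The bound follows from
local class field theory.

\medskip\noindent
Case 2. The image is non-abelian of order $2^{h+1}$, where $h\ge 2$.

\medskip
Now $\chi(1)=2$ and $[\bbQ(\chi):\bbQ]=2^{h-2}$, so again $m=h-1$. The
character $\chi$ is induced from a character $\theta$ of order $2^h$ of
$F^*$, where $F/K$ is a ramified quadratic extension. If $\sigma$
generates $\Gal(F/K)$, then $\theta\circ\sigma=\theta^a$ with
$a\equiv -1 \bmod 4$. In particular $\theta^2$ is trivial on $K^*$. Let
$b\le 2e$ be the ramification break of $F/K$ and let $n=\Sw(\theta)$. By
\eqref{ind}, $\Sw(\chi)=n+b$. We must show that $n+b\le 2e(h+1)$.

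Suppose not. Then $n>2eh$, so every unit of level $n$ in $F$ has the
form $\exp(x)$ with $v_F(x)\ge n$. Write $x=x_++x_-$, where
$x_\pm=(x\pm\sigma x)/2$. Since $v_F(x-\sigma x)\ge n+b$ and
$v_F(2)=2e$, we have $v_F(x_-)>2eh$. Hence $v_K(x_+)>eh\ge 2e$, so
$\exp(x_+)$ is a square in $K$ and is killed by $\theta$. The series
$w=\exp(x_-/2^{h-1})$ converges and has norm $1$. By Hilbert's Theorem
90, $w=z/\sigma z$ for some $z\in F^*$. Thus
$$\theta(\exp x_-)=\theta(z)^{(1-a)2^{h-1}}=1.$$
So $\theta$ is trivial on the units of level $n$, which contradicts
$\Sw(\theta)=n$.
\end{proof}

\begin{corollary}\label{rational}
Let $V$ be a rational representation.
\begin{itemize}
\item[(i)] If $\dim V/V^P\le n$, then
$\Sw(V)\le e\,b_p(\lfloor n/(p-1)\rfloor)$.
\item[(ii)] The codimension of $V^{G^{u_q}}$ is divisible by $\varphi(q)$.
\end{itemize}
\end{corollary}

\begin{proof}
The character of $P$ on $V/V^P$ is a sum of Galois orbits of irreducible
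characters. Let $(p-1)p^{m_i}$ be the total dimensions of these orbits.
Conjugate characters have the same kernel, hence the same slope. By
Proposition \ref{slope},
$$\Sw(V)\le e\sum_i \bigl(p\cdot p^{m_i}+(p-1)m_ip^{m_i}\bigr).$$
The right side increases when we add a term with $m_i=0$, and when we
replace $p$ equal exponents $m$ by one exponent $m+1$. These operations
lead to the expansion of $\lfloor n/(p-1)\rfloor$ in base $p$, which
proves (i). An orbit of slope at least $u_q$ has $m_i\ge h-1$, which
proves (ii).
\end{proof}

The permutation representation of $G$ on the roots of $x^q-\pi$ is the
direct sum of the one on the roots of $x^{q/p}-\pi$ and a rational
representation of dimension $\varphi(q)$. We denote the latter by $N_q$.

\begin{lemma}\label{kummer}
All slopes of $N_q$ are equal to $u_q$. The group $G^{u_q}$ fixes
$\mu_q(\bar K)$, and the Kummer cocycle
$\kappa(\sigma)=\sigma(\pi^{1/q})/\pi^{1/q}$ maps $G^{u_q}$ onto
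$\mu_p(\bar K)$.
\end{lemma}

\begin{proof}
The different of the Eisenstein extension $K(\pi^{1/q})/K$ has exponent
$heq+q-1$, so the permutation representation has Swan conductor $heq$.
Hence
$$\Sw(N_q)=heq-(h-1)eq/p=\varphi(q)u_q.$$
No slope of $N_q$ exceeds $u_q$, by Proposition \ref{slope}. So all of
them equal $u_q$.

Consider the permutation representations on the primitive $q$-th roots
of unity and on the roots of $x^{q/p}-\pi$. Each has dimension at most
$\varphi(q)$ and a non-zero invariant vector. By Corollary
\ref{rational}(ii), $G^{u_q}$ acts trivially on both. Thus $\kappa$
restricts to a homomorphism $G^{u_q}\to\mu_p(\bar K)$. It is non-trivial
because $G^{u_q}$ acts non-trivially on $N_q$.
\end{proof}

\begin{proposition}\label{twist}
Let $X_q$ be one of the surfaces of Section 2, with $q$ a power of $p$.
For some integer $j$, the invariants of $G^{u_q}$ in $V(X_q^{(\pi^j)})$
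have codimension at least $r\varphi(q)$. If $q=8$, then $G^{u_8}$ has no
non-zero invariants in the transcendental part of $V(X_8^{(\pi)})$.
\end{proposition}

\begin{proof}
Choose $\sigma\in G^{u_q}$ with $\kappa(\sigma)\ne 1$, and identify the
cohomology of all the twists with $V(X_q)$. By Lemma \ref{kummer},
$\sigma$ acts on $V(X_q^{(\pi^j)})$ as $g^j\sigma$. Here $g$ is induced
by a generator of $\mu_p$ and commutes with $\sigma$.

On an eigenspace of $g$ in $T_q\otimes\bar\bbQ_l$, the fixed spaces of
$g^j\sigma$ for $0\le j<p$ are eigenspaces of $\sigma$ for distinct
eigenvalues. So the dimensions of the $p$ fixed spaces in $T_q$ add up
to at most $r\varphi(q)$. Since $r<p$, one of them is less than
$\varphi(q)$. For this $j$ the invariants of $G^{u_q}$ have codimension
greater than $(r-1)\varphi(q)$. The first assertion now follows from
Corollary \ref{rational}(ii).

Let $q=8$, so that $u_8=4e$. Since $g=-1$ on $T_8$, it is enough to show
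that $G^{4e}$ acts trivially on the untwisted space $T_8$. Put
$F=K(\sqrt{-1})$. By Proposition \ref{slope}, the first cohomology of a
curve of genus $1$ over $F$ has slopes at most $3v_F(2)$. By Lemma
\ref{product}, the same holds for $T_8$ as a representation of
$G_F=\Gal(\bar K/F)$. If $F/K$ is trivial or unramified, we are done.
Otherwise, the discriminant of $F/K$ divides $4$, so its ramification
break $b$ is less than $2e$. Then $G^{4e}=G_F^{8e-b}$ by Herbrand's
formula, and $8e-b>6e=3v_F(2)$.
\end{proof}

\section{Twists by the Weyl group}

In this section we change the Galois action on the span of a
configuration of $(-2)$-curves. Reflections in such curves are not
induced by automorphisms, so the surface itself has to be deformed. We
control the new surface only modulo a power of $l$, and the next lemma
shows that this is enough.

\begin{lemma}\label{congruence}
Let $\Lambda$ be a free $\bbZ_l$-module of finite rank with a continuous
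action of $G$. For all sufficiently large $n$, any such module $\Lambda'$
with $\Lambda'/l^n\cong\Lambda/l^n$ as $G$-modules satisfies
$f(\Lambda'\otimes\bbQ_l)\ge f(\Lambda\otimes\bbQ_l)$.
\end{lemma}

\begin{proof}
For $u>0$ the group $G^u$ is pro-$p$, so the rank of its invariants can
be read off modulo $l$. Hence the Swan conductors agree. Let $a$ be the
corank of $\Lambda^I$. Choose $\sigma_1,\dots,\sigma_k\in I$ such that
the map $(\sigma_i-1)_i:\Lambda\to\Lambda^k$ has rank $a$. For large $n$,
one of its minors of size $a$ is non-zero modulo $l^n$. The
corresponding map for $\Lambda'$ then has rank at least $a$.
\end{proof}

Let $X$ be a K3 surface over $K$ with a nef line bundle $H$ such that
$H^2>0$. Let $W$ be the finite group generated by the reflections in
the $(-2)$-curves of $X_{\bar K}$ orthogonal to $H$. It acts on
$\Lambda=H^2_{\rm et}(X_{\bar K},\bbZ_l(1))$ and is normalized by $G$.
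Contracting these curves gives a surface $Y$ with rational double
points, on which $H$ descends to an ample line bundle.

Let $A$ and $B$ be the universal deformation rings over $K$ of $(X,H)$
and $(Y,H)$. By Grothendieck's existence theorem, the universal
deformation of $(Y,H)$ is a projective family $\calY\to\Spec B$. Let
$U\subset\Spec B$ be the open set over which it is smooth. We use the
following facts on simultaneous resolution, due to E. Brieskorn, M. Artin,
D. Burns and J. Wahl (\cite{Ar}, \cite{BW}; see \cite{Sl} for the
monodromy).
\begin{itemize}
\item[(a)] $A\cong K[[t_1,\dots,t_{19}]]$, the set $U$ is non-empty, and
contraction makes $A$ a finite extension of $B$.
\item[(b)] There is a smooth proper algebraic space $\calX$ over $A$ with
closed fibre $X$, and a morphism $\calX\to\calY\otimes_BA$ which is an
isomorphism over the preimage of $U$.
\item[(c)] If the contracted curves are defined over a finite extension
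$L$ of $K$, then $W$ acts on $A_L=A\otimes_KL$ with ring of invariants
$B_L$. Identify the cohomology of the smooth fibres of $\calY\otimes_BA_L$
with $\Lambda$ by means of (b). Then the resulting monodromy action of
$W$ on $\Lambda$ is its action by reflections.
\end{itemize}
These facts are usually stated without a polarization. The locus where
$H$ deforms is a smooth $W$-stable hypersurface in the deformation space
of $X$, and it is the preimage of the corresponding locus for $Y$. It is
not contained in the locus where a root orthogonal to $H$ deforms, since
the two classes are linearly independent. Restricting to it gives (a)--(c).

A continuous cocycle $w:G\to W$ defines a new action
$\sigma\mapsto w_\sigma\sigma$ of $G$ on $\Lambda$. We write $\Lambda_w$
for this module, and put $V_w=\Lambda_w\otimes\bbQ_l$.

\begin{proposition}\label{weyl}
For every such cocycle $w$, there is a K3 surface $X'$ over $K$ with an
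ample line bundle $H'$ such that $H'^2=H^2$ and $f(X')\ge f(V_w)$.
\end{proposition}

\begin{proof}
Choose $n\ge 2$ so that Lemma \ref{congruence} applies to $\Lambda_w$.
We will find $X'$ with
$H^2_{\rm et}(X'_{\bar K},\bbZ/l^n(1))\cong\Lambda_w/l^n$. Take a finite
Galois extension $L/K$ with group $\Gamma$, such that the contracted
curves are defined over $L$ and both $w$ and the action of $G$ on
$\Lambda/l^n$ factor through $\Gamma$.

Let $\calH$ be the local system on $U$ formed by the groups
$H^2(-,\bbZ/l^n(1))$ of the fibres of $\calY$. By (b), its pull-back to
the preimage of $U$ in $\Spec A$ extends to a local system on $\Spec A$.
Since $A$ is complete with residue field $K$, this extension is the
pull-back of the $G$-module $\Lambda/l^n$ on $\Spec K$. In particular
$\calH$ becomes constant over $A_L$.

The group $W\rtimes\Gamma$ acts on $A_L$ by $B$-automorphisms, hence on
the fibre $\Lambda/l^n$ of this constant system. We have just seen that
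$\Gamma$ acts by the Galois action, and $W$ acts by reflections by (c).
The finite group $W$ acts faithfully modulo $l^n$, so $\Gamma$ conjugates
$W$ in the same way on $A_L$ as on $\Lambda$. Consequently
$$\Gamma'=\{w_\sigma\sigma:\sigma\in\Gamma\}$$
is a subgroup of $W\rtimes\Gamma$ which maps isomorphically onto $\Gamma$.

Put $A'=(A_L)^{\Gamma'}$. This is a $B$-algebra, and
$A'\otimes_KL=A_L$ by Galois descent. So $A'$ is a complete regular local
ring with residue field $K$, that is, a power series ring over $K$. Let
$U'$ be the preimage of $U$ in $\Spec A'$. The pull-back of $\calH$ to
$U'$ is trivialized by the covering $U'_L\to U'$, and the group $\Gamma'$
of this covering acts on the fibre by $w_\sigma\sigma$. Thus it is the
pull-back of the $G$-module $\Lambda_w/l^n$ on $\Spec K$.

As $K$ is infinite, there is a local $K$-homomorphism $A'\to K[[s]]$
which sends the generic point into $U'$. It gives a polarized K3 surface
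over $K((s))$ whose cohomology modulo $l^n$ is the pull-back of
$\Lambda_w/l^n$. The surface, its polarization and this isomorphism of
local systems spread out over a finitely generated $K$-subalgebra $D$ of
$K((s))$. A $p$-adic field is large, which means that a $K$-scheme of
finite type with a $K((s))$-point has a $K$-point (\cite{Po},
Proposition 1.1). Take for $(X',H')$ the fibre over a $K$-point of
$\Spec D$.
\end{proof}

We will specify cocycles as follows. Let $Q$ be the root lattice of a
$G$-stable set of $(-2)$-curves orthogonal to $H$, with Galois action
$\rho:G\to O(Q)$. Let $\rho':G\to O(Q)$ be a continuous homomorphism which
agrees with $\rho$ modulo $W(Q)$. Then
$w_\sigma=\rho'(\sigma)\rho(\sigma)^{-1}$ is a cocycle. The
representation $V_w$ is the direct sum of $\rho'$ and the unchanged
representation $Q^\perp$.

\section{Proof of the main theorem}

The representation $V(X)$ of a K3 surface is rational of dimension $22$,
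and $G$ fixes the class of an ample divisor. Hence $V(X)^I$ and $V(X)^P$
have codimension at most $21$, and Theorem \ref{main}(i) follows from
Corollary \ref{rational}(i).

An ample line bundle of degree $2$ on a K3 surface over $K$ defines a
double cover of $\bbP^2_K$ branched along a smooth sextic. So, by
Proposition \ref{weyl} and part (i), assertion (ii) is a consequence of
the next statement.

\begin{proposition}\label{final}
There are a K3 surface $X$ over $K$, a nef line bundle $H$ with $H^2=2$,
and a cocycle $w$, such that $H^\perp\subset V_w$ has no non-zero
$I$-invariants and $\Sw(V_w)\ge e\,b_p(d)$.
\end{proposition}

\begin{proof}
Recall that $\epsilon$ is non-trivial on $I$, and trivial on $P$ if $p$
is odd.

\medskip\noindent
Case 1. $p\ge 23$.

\medskip
The double plane $z^2=x_0^6+x_1^6+x_2^6$ has good reduction, and its
covering involution acts as $-1$ on $H^\perp$. On its quadratic twist by
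$\pi$, the group $I$ acts on $H^\perp$ through $\epsilon$. Take $w=1$.

\medskip\noindent
Case 2. $p=5$.

\medskip
Let $X$ be the twist of $X_{25}$ given by Proposition \ref{twist}. Its
Swan conductor is at least $20u_{25}=45e$, and the $P$-invariants of
$H^\perp$ have dimension at most $1$. If $I$ acts trivially on them,
replace the double plane by its quadratic twist by $\pi$. This does not
change the action of $P$. Take $w=1$.

\medskip\noindent
Case 3. $p=3,7,11,13,17$ or $19$.

\medskip
Let $q=27$ if $p=3$, and $q=p$ otherwise. Let $X$ be the twist of $X_q$
given by Proposition \ref{twist}, with zero section $S$ and fibre $E$.
The divisor $H=2E+S$ is nef of degree $2$, and
$$H^\perp=\langle S\rangle\oplus R\oplus M,$$
where $M$ is the orthogonal complement of $S$ and of all fibre components.
The inversion of the elliptic fibration acts as $-1$ on $M$.

The group $G$ acts on each irreducible summand of $R$ by diagram
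automorphisms of order at most $2$. So $P$ acts trivially on $M^\perp$,
and $\dim M/M^P\ge r\varphi(q)$. From the table in Section 2,
$$\dim M^P\le 20-\operatorname{rank}R-r\varphi(q)\le 1.$$
After a quadratic twist by $\pi$ if necessary, we may assume that $M^I=0$.

Define $\rho'$ on $Q=\langle S\rangle\oplus R$ summand by summand. On a
summand of type $A_1$ or $E_7$, including $\langle S\rangle$, let $G$ act
by the scalar $\epsilon$. This is allowed because the Weyl group is then
the full isometry group. For a summand $A_2$ we have
$O(A_2)=W(A_2)\times\{\pm1\}$. Keep the second component of $\rho$, and
take for the first component the action of $G$ on the three roots of
$x^3-\pi$. Some element of $I$ permutes these roots cyclically, and its
square acts on $A_2$ as a rotation of order $3$. Thus $\rho'$ has no
non-zero $I$-invariants.

If $p\ge 7$, then $\Sw(V_w)\ge r\varphi(p)u_p=rpe$. If $p=3$, the group
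$P$ acts on $A_2$ as on $N_3$, and
$$\Sw(V_w)\ge 18u_{27}+2u_3=63e+3e=66e.$$
These are the values in \eqref{values}.

\medskip\noindent
Case 4. $p=2$.

\medskip
Let $X=X_8^{(\pi)}$, with $H$ as in Lemma \ref{config}. Then
$$H^\perp=D_{16}\oplus A_1\oplus T,$$
where $T$ is the transcendental part. By Proposition \ref{twist}, all
four slopes of $T$ are at least $4e$.

The group $O(D_{16})$ consists of the signed permutations of $16$
coordinates, and $W(D_{16})$ is the kernel of the product of the signs.
The diagram automorphism changes one sign. By Lemma \ref{config}, the
class of $\rho$ modulo $W(D_{16})$ is therefore the character of
$K(\sqrt{-\pi})/K$.

Let $\pm\alpha_1,\dots,\pm\alpha_{16}$ be the roots of $x^{32}-\pi$. The
action of $G$ on them defines a homomorphism $\rho':G\to O(D_{16})$, whose
underlying representation is $N_{32}$. The product of the signs of
$\rho'$ is the character by which $G$ acts on $\alpha_1\cdots\alpha_{16}$.
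The $\alpha_i^2$ are the roots of $x^{16}-\pi$, so
$(\alpha_1\cdots\alpha_{16})^2=-\pi$. Hence $\rho'$ agrees with $\rho$
modulo $W(D_{16})$. On $A_1$ let $G$ act by $\epsilon=N_2$.

For the resulting cocycle, $H^\perp\cong N_{32}\oplus N_2\oplus T$. All
its slopes are positive, so it has no non-zero $I$-invariants. By Lemma
\ref{kummer},
$$\Sw(V_w)\ge 16\cdot 6e+2e+4\cdot 4e=114e.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The first assertion is Theorem \ref{main}(i) with $e=1$. For the second,
let $\Omega$ be the open subset of affine $28$-space formed by the smooth
ternary sextics. The cohomology groups modulo $l^n$ of the associated
double planes form a finite local system on $\Omega$. By Krasner's lemma,
the isomorphism class of its fibre as a $G$-module is locally constant on
$\Omega(K)$ (see also \cite{Ki}). Lemma \ref{congruence} and Theorem
\ref{main} show that the sextics with maximal conductor exponent form a
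non-empty open subset of $\Omega(K)$. It remains to apply weak
approximation to the coefficients.
\end{proof}

\begin{remark}
For $p=2$ the choices on $T$ and on $D_{16}$ are linked, because the
parameter $c$ of $X_8^{(c)}$ controls both the action on $T$ and the
action on the diagram. The representation $N_{32}$ requires $c$ to have
odd valuation. The counting argument in Proposition \ref{twist} only
shows that one of $c=1$ and $c=\pi$ gives $T$ the largest possible slope.
Lemma \ref{product} is needed to see that $c=\pi$ does.
\end{remark}

\begin{remark}
Our extremal surfaces have degree $2$. We have not determined the largest
conductor exponent among K3 surfaces with a primitive polarization of a
prescribed higher degree. For which degrees is the bound of Theorem
\ref{main} still attained?
\end{remark}

\end{document}
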